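# Dense phase transitions from three coins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batakis and Testud proved that the $L^q$-spectrum of an inhomogeneous Bernoulli product can be non-differentiable on a dense subset of $(1,\infty)$. We give a short, self-contained proof of a stronger statement. The phase transitions can be dense in all of $\mathbb R$, using only the weights $1/2$, $1/3$ and $1/5$. On $(0,\infty)\setminus\{1\}$ they can be made to form any given countable set. Two weights do not suffice. We also give short proofs of the two dimension theorems of Batakis and Testud.

## 1. Introduction

Let $\Sigma=\{0,1\}^{\mathbb N}$, with the usual metric in which cylinders of generation $n$ have diameter $2^{-n}$. The *inhomogeneous Bernoulli product* with weights $p_1,p_2,\ldots\in(0,1)$ is the measure $\mu$ under which the digits are independent and the $i$-th digit is $0$ with probability $p_i$. We call it simply a *product*.

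Put
$$T_p(q)=\log_2\bigl(p^q+(1-p)^q\bigr).$$
This is a smooth convex function of $q$, with $T_p(0)=1$ and $T_p(1)=0$. The *$L^q$-spectrum* of $\mu$ is the convex function $\tau=\limsup_n\tau_n$, where
$$\tau_n(q)=\frac1n\log_2\sum_{I}\mu(I)^q=\frac1n\sum_{i=1}^nT_{p_i}(q)$$
and $I$ runs over the cylinders of generation $n$. A *phase transition* is a point where $\tau$ is not differentiable.

### Previous results

Batakis and Testud [1, 2, Theorem 1.3] proved that there is a product whose phase transitions are dense in $(1,\infty)$. They remark in [2] that their method can be adapted to $(0,1)$. Their proof, given in [1] and revised in [2], is the only one I know of. It has four parts:

1. a delicate computation showing that $(T_{p_1}-T_{p_2})/(T_{p_2}-T_{p_3})$ is monotone on $(1,\infty)$ whenever $p_1<p_2<p_3<1/2$;
2. a positivity and transversality analysis of a $3\times3$ linear system, used to raise a spectrum on one prescribed interval and nowhere else;
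3. an induction over nested intervals, with new weights at each step;
4. a diagonal argument, in which the corners already created must survive the limit.

Related flexibility theorems are known in other classes. Barral [3] constructs measures with any admissible $L^q$-spectrum. Kucherenko and Quas [7] construct continuous potentials whose pressure has a prescribed countable set of phase transitions. Neither theorem provides a Bernoulli product.

### What is new

**Theorem 1.** *There is a product with all weights in $\{\frac12,\frac13,\frac15\}$ whose phase transitions are dense in $\mathbb R$.*

**Theorem 2.**

(i) *For every finite or countable $S\subset(0,\infty)\setminus\{1\}$, there is a product with all weights in $\{\frac12,\frac13,\frac15\}$ whose set of phase transitions in $(0,\infty)\setminus\{1\}$ is exactly $S$.*

(ii) *A product whose weights take at most two values has no phase transition outside $\{0,1\}$.*

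Theorem 1 contains the theorem of Batakis and Testud. The idea is to average spectra instead of modifying them one after another. Corners of convex functions cannot cancel in a sum, so they need not be localized or protected. This removes parts 2–4 above. Part 1 is replaced by the fact that one explicit ratio is constant on no interval. The whole proof is in Section 2 and uses only elementary calculus.

Several ingredients are borrowed. Realizing a maximum of spectra by rapidly growing blocks is a standard device [1, 4, 8]. Comparing one coin with a mixture of two others comes from [1]. Summing functions with one singularity each is the classical condensation of singularities. Counting zeros of a difference of spectra, as we do for Theorem 2(i), is also used by Shen [8].

Section 4 proves the other two main results of [1, 2], so that all three are covered here.

## 2. Proof of Theorem 1

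A *mixture* is a convex combination of $T_{1/2}$, $T_{1/3}$ and $T_{1/5}$. Mixtures are convex. They are Lipschitz with constant $\log_25$, because $T_p'(q)$ is an average of $\log_2p$ and $\log_2(1-p)$.

### Step 1. Suprema of mixtures are spectra

**Lemma 3.** *The pointwise supremum of a nonempty countable family of mixtures is the spectrum of a product with weights in $\{\frac12,\frac13,\frac15\}$.*

*Proof.* List the family as $M_1,M_2,\ldots$, with each member repeated infinitely often. Its supremum is then $\limsup_jM_j$.

If $M_j=vT_{1/3}+wT_{1/5}+(1-v-w)T_{1/2}$, let $W_j$ be a word of length $j$ with $\lfloor vj\rfloor$ letters $\frac13$, $\lfloor wj\rfloor$ letters $\frac15$, and all other letters $\frac12$. Let the sequence $(p_i)$ consist of $1!$ copies of $W_1$, then $2!$ copies of $W_2$, and so on. The copies of $W_j$ end at position $n_j=(j+1)!-1$.

Fix $q$; the implied constants below depend only on $q$. A complete copy of $W_j$ contributes $jM_j(q)+O(1)$ to $\sum_iT_{p_i}(q)$, and an incomplete copy contributes $O(j)$. Let $j\ge2$ and $n_{j-1}<n\le n_j$. Since $j^2\le 2\,j!\le 2n$, we get
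$$\tau_n(q)=\frac{n_{j-1}}n\,\tau_{n_{j-1}}(q)+\Bigl(1-\frac{n_{j-1}}n\Bigr)M_j(q)+O(1/j).$$
Taking $n=n_j$ gives $\tau_{n_j}(q)=M_j(q)+O(1/j)$. The same formula then gives
$$\tau_n(q)\le\max\bigl(M_{j-1}(q),M_j(q)\bigr)+O(1/j)$$
throughout the range. Hence $\tau(q)=\limsup_jM_j(q)$. ∎

### Step 2. Corners add

Put
$$A=T_{1/3},\qquad B_\lambda=(1-\lambda)T_{1/2}+\lambda T_{1/5}.$$
A *simple zero* of a function is a zero at which its derivative does not vanish.

**Lemma 4.** *For any $\lambda_1,\lambda_2,\ldots\in[0,1]$, the function*
$$F=\sum_{k\ge1}2^{-k}\max(A,B_{\lambda_k})$$
*is the spectrum of a product with weights in $\{\frac12,\frac13,\frac15\}$. A point is a phase transition if and only if it is a simple zero of some $A-B_{\lambda_k}$.*

*Proof.* The function $F$ is the supremum of the mixtures
$$A+\sum_{k\in K}2^{-k}(B_{\lambda_k}-A),\qquad K\subset\mathbb N\text{ finite},$$
so Lemma 3 applies.

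The functions $f_k=\max(A,B_{\lambda_k})$ are convex and have a common Lipschitz constant. Dominated convergence of the difference quotients therefore gives
$$F'(q^+)-F'(q^-)=\sum_{k\ge1}2^{-k}\bigl(f_k'(q^+)-f_k'(q^-)\bigr).$$
The jump $f_k'(q^+)-f_k'(q^-)$ equals $|A'(q)-B_{\lambda_k}'(q)|$ if $A(q)=B_{\lambda_k}(q)$, and equals $0$ otherwise. All terms are nonnegative, and the claim follows. ∎

### Step 3. Simple zeros are dense

Write $A-B_\lambda=U-\lambda V$, where
$$U=T_{1/3}-T_{1/2},\qquad V=T_{1/5}-T_{1/2}.$$
For $q\notin\{0,1\}$, the map $p\mapsto p^q+(1-p)^q$ is strictly monotone on $(0,\frac12]$, since its derivative $q\bigl(p^{q-1}-(1-p)^{q-1}\bigr)$ vanishes only at $p=\frac12$. Hence $R=U/V$ is a smooth function on $\mathbb R\setminus\{0,1\}$ with values in $(0,1)$. For $s\notin\{0,1\}$, the function
$$A-B_{R(s)}=\bigl(R-R(s)\bigr)V$$
has a simple zero at $s$ whenever $R'(s)\ne0$.

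Up to affine terms, $U(q)$ is $\log_2(1+2^q)$ and $V(q)$ is $\log_2(1+4^q)$. With $u=2^q+2^{-q}$, this gives
$$U''=\frac{\ln2}{u+2},\qquad V''=\frac{4\ln2}{u^2},\qquad \frac{V''}{U''}=\frac4u+\frac8{u^2}.\tag{1}$$
So $U''/V''$ is a strictly increasing function of $|q|$. If $R=U/V$ were constant on an open interval, $U''/V''$ would be constant there too. Therefore $\{s:R'(s)\neq0\}$ is dense in $\mathbb R$.

Choose a sequence $(s_k)$ in this set that is dense in $\mathbb R$, and apply Lemma 4 with $\lambda_k=R(s_k)$. Every $s_k$ is a phase transition. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

(i) Let $s\in(0,\infty)\setminus\{1\}$. The function $D=U-R(s)V$ vanishes at $0$, $1$ and $s$. Suppose that $D'(s)=0$, or that $D$ has a further positive zero. By Rolle's theorem, $D'$ then has three distinct positive zeros, so $D''$ has two. This is impossible, because by (1) the ratio $U''/V''$ is injective on $(0,\infty)$.

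Thus $s$ is a simple zero of $A-B_{R(s)}$, and is its only zero in $(0,\infty)\setminus\{1\}$. If $S\ne\emptyset$, list it as $(s_k)$, with repetitions allowed, and apply Lemma 4 with $\lambda_k=R(s_k)$. If $S=\emptyset$, take constant weights.

(ii) If the weights lie in $\{p,r\}$, then $\tau_n=T_r+\theta_n(T_p-T_r)$ for some $\theta_n\in[0,1]$ independent of $q$. We have $T_p=T_{1-p}$. So, by the monotonicity in Step 3, $T_p-T_r$ either vanishes identically or vanishes only at $0$ and $1$. On each component of $\mathbb R\setminus\{0,1\}$ it follows that $\tau=T_r+\theta(T_p-T_r)$, where $\theta$ is $\limsup\theta_n$ or $\liminf\theta_n$. This function is smooth. ∎

## 4. The dimension theorems

This section is not needed for Theorems 1 and 2. The statements are Theorems 1.1 and 1.2 of [2], and the auxiliary measure and exponential estimate are the ones used there. We dispense with the bounds on $\tau_n''$, the convergence of $\tau_n'$, and the quoted results on multifractal formalism.

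Let $I_n(x)$ be the cylinder of generation $n$ containing $x$, and let $\dim$ denote Hausdorff dimension. Put
$$\alpha_n(x)=-\tfrac1n\log_2\mu(I_n(x)),\qquad \tau^*(\alpha)=\inf_t\bigl(\alpha t+\tau(t)\bigr).$$
Fix $q\in\mathbb R$ with $\tau(q)<\infty$, as is needed for the one-sided derivatives to be defined. Set $a=-\tau'(q^+)$ and $b=-\tau'(q^-)$. By convexity, $a\le b$ and
$$\tau^*(\alpha)=q\alpha+\tau(q)\qquad(a\le\alpha\le b).\tag{2}$$

The function $\tau$ is finite on $[0,\infty)$. On $(-\infty,0)$ it is everywhere finite or everywhere infinite, because $0\le T_p(t)-t\log_2\min(p,1-p)\le1$ for $t<0$. Thus $a$ or $b$ can be $+\infty$ only if $q=0$. In that case we use the convention $\tau^*(+\infty)=\tau(0)=1$.

**Theorem 5** (Batakis–Testud). *Let $\mu$ be any product, and let*
$$X=\{x:\ \liminf_n\alpha_n(x)\le b,\ \ \limsup_n\alpha_n(x)\ge a\}.$$

(i) *We have*
$$\liminf_n\bigl(\tau_n(q)-q\tau_n'(q)\bigr)\le\dim X\le\max\{\tau^*(a),\tau^*(b)\}.$$

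(ii) *If $\tau_n(q)$ converges and $\alpha=-\tau'(q)$ exists, then*
$$\dim\{x:\alpha_n(x)\to\alpha\}=\tau^*(\alpha)=q\alpha+\tau(q).$$

We use two textbook facts. For a Borel probability measure $\nu$ on $\Sigma$, put
$$d_\nu(x)=\liminf_n-\tfrac1n\log_2\nu(I_n(x)).$$

* **Billingsley's lemma** ([5]; [6, §1.4]). If $d_\nu\le d$ everywhere on a Borel set $E$, then $\dim E\le d$. If $d_\nu\ge d$ on a subset of $E$ of positive $\nu$-measure, then $\dim E\ge d$.
* **The strong law.** If $Y_i$ are independent with uniformly bounded second moments, then $\frac1n\sum_{i\le n}(Y_i-\mathbb EY_i)\to0$ almost surely.

Let $h(r)=-r\log_2r-(1-r)\log_2(1-r)$. Since $r\log^2r$ is bounded on $(0,1)$, the strong law shows that any product $\nu$ with weights $r_i$ satisfies
$$d_\nu=\liminf_n\frac1n\sum_{i\le n}h(r_i)\qquad\nu\text{-a.e.}\tag{3}$$

*Proof of Theorem 5.* Let $\nu$ be the product with weights $r_i=p_i^q/(p_i^q+(1-p_i)^q)$. Then $h(r_i)=T_{p_i}(q)-qT_{p_i}'(q)$, and $\nu(I)=\mu(I)^q2^{-n\tau_n(q)}$ for cylinders of generation $n$. In particular, for every $x$,
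$$d_\nu(x)=\liminf_n\bigl(q\alpha_n(x)+\tau_n(q)\bigr).\tag{4}$$
For real $t$ and $\gamma$, Markov's inequality applied to $\mu(I_n(x))^t$ gives
$$\nu\{t\alpha_n\le t\gamma\}\le2^{\,n(\tau_n(q+t)-\tau_n(q)+t\gamma)}.\tag{5}$$

Let $N\subset\mathbb N$ be an infinite set along which $\tau_n(q)\to\tau(q)$. If $\gamma<a$, then $\tau(q+t)-\tau(q)+t\gamma<0$ for some $t>0$. If $\gamma>b$, the same holds for some $t<0$. In either case the bound (5) decays exponentially along $N$. Applying the Borel–Cantelli lemma for each rational $\gamma\notin[a,b]$, we find that
$$a\le\liminf_{n\in N}\alpha_n\le\limsup_{n\in N}\alpha_n\le b\qquad\nu\text{-a.e.}\tag{6}$$

(i) By (6), $\nu(X)=1$. So (3) and Billingsley's lemma give the lower bound. By (4), everywhere on $X$ we have $d_\nu\le qb+\tau(q)$ if $q>0$, $d_\nu\le qa+\tau(q)$ if $q<0$, and $d_\nu=1$ if $q=0$. Billingsley's lemma and (2) give the upper bound.

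(ii) Here we may take $N=\mathbb N$, and $a=b=\alpha$. By (6), the set $\{\alpha_n\to\alpha\}$ has full $\nu$-measure. By (4), $d_\nu=q\alpha+\tau(q)$ at each of its points. Apply Billingsley's lemma and (2). ∎

**Remark.** The preprint [1] states (i) with the minimum of $\tau^*(a)$ and $\tau^*(b)$, while the later version [2] has the maximum. The version with the minimum is false, as the following example shows.

The construction in Lemma 3 gives a product $\mu$ with weights in $\{\frac12,\frac15\}$ and $\tau=\max(T_{1/2},T_{1/5})$. At $q=1$ we have $a=h(\frac15)=\log_25-\frac85$ and $b=1$, so the minimum is $h(\frac15)$.

Let $m$ be the product obtained by replacing every weight $\frac15$ by $\frac13$. By the strong law, for $m$-almost every $x$, all limit points of $\alpha_n(x)$ (computed with $\mu$) lie in $[\log_25-\frac43,\,1]\subset[a,b]$. Hence $m(X)=1$. Now (3) and Billingsley's lemma give $\dim X\ge h(\frac13)>h(\frac15)$.
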